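\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\BIG}{Big}
\DeclareMathOperator{\interior}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Flags and coupled stability thresholds]{Short proofs of Fujita's theorems on flags and coupled stability thresholds}
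\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Fujita's paper on coupled stability thresholds. The formulas for the $S$-invariant of a primitive flag follow from the linearity of the flag valuation on divisors and from one slicing statement. The continuity of the thresholds follows from a scaling inequality, which shows that they are locally Lipschitz. The product formula follows from a rank inequality and inversion of adjunction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stability threshold of \cite{FO, BJ} is a basic tool for deciding whether a Fano manifold carries a K\"ahler--Einstein metric. It has been extended in two directions. Rubinstein--Tian--Zhang \cite{RTZ} attached a threshold to a tuple of divisors, with a view to the coupled metrics of \cite{HWN}. Abban--Zhuang \cite{AZ} attached one to a multigraded linear series, so that thresholds can be estimated inductively along a flag.

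Fujita \cite{F} combined the two extensions and proved three theorems \cite[Theorems 1.2, 1.3 and 1.4]{F}. We give simpler proofs of all three in their full generality. Only definitions are taken from \cite{F}. The first theorem computes the invariants needed in the Abban--Zhuang method.

\begin{thm}[{see Theorems \ref{toric_thm} and \ref{adequate_thm} for the formulas}]\label{intro1}
Let $L$ be a big $\Q$-Cartier $\Q$-divisor on a projective variety $X$, and let $Y_\bullet$ be a primitive flag over $X$. Then $S(L;Y_1\tr\cdots\tr Y_k)$ is given by an explicit formula in each of the following cases:
\begin{itemize}
\item $X$ is $\Q$-factorial toric and $Y_\bullet$ is torus invariant;
\item $Y_\bullet$ has a dominant which is adequate for $L$.
\end{itemize}
\end{thm}

The second case is the longest argument in \cite{F}, where it occupies \S\S 6--8. That argument uses restricted volumes and augmented base loci, reduces to smooth dominants, proves a convexity theorem after a nonlinear change of variables, and compares several auxiliary multigraded series. None of these steps is needed here. We slice the Okounkov body of a real class once (Proposition \ref{slice_prop}) and iterate. The only vanishing theorem used is Serre's. Of adequacy we use only the nefness of the positive parts.

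Slicing along Zariski decompositions is an idea of Lazarsfeld--Musta\c{t}\u{a} \cite[Theorems 4.26 and 6.4]{LM}. It was used by Shin \cite{Shin} on Mori dream spaces and by Fulger--Lozovanu \cite[Proposition 2.2]{FL} on threefolds. Those arguments pass through the bodies of restricted linear series, which we avoid. The toric case follows the idea of \cite[Proposition 6.1]{LM}, as it does in \cite{F}. For earlier formulas in dimension three, see \cite{FANO, F23}.

\begin{thm}[{see Theorem \ref{cont_thm} for general graded linear series}]\label{intro2}
For a projective klt pair $(X,B)$, the coupled thresholds $\alpha$ and $\delta$ extend uniquely from $\BIG(X)_\Q^k$ to continuous functions $\BIG(X)^k\to\R_{>0}$. The extensions are locally Lipschitz.
\end{thm}

Continuity for a single divisor goes back to Dervan \cite{Der} and Kewei Zhang \cite{Zha}. Like \cite{F}, we start from Zhang's observation that $\vol\cdot S$ is monotone. One scaling inequality then replaces the two-stage perturbation used in those two papers.

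\begin{thm}[{=Theorem \ref{product_thm}}]\label{intro3}
On a product of two projective klt pairs, the coupled stability threshold of a collection of tensor products of graded linear series is the minimum of the coupled stability thresholds on the factors.
\end{thm}

The proof in \cite{F} follows Zhuang \cite{Zhu}. We keep two of Zhuang's ideas: restricting a divisorial valuation to one factor, and applying inversion of adjunction on a fiber. The rank inequality in Lemma \ref{rank_lemma} replaces the two kinds of basis type filtrations, the bases compatible with two filtrations, and the averaging over tuples of basis type divisors. The division into two cases also disappears.

The base field $\Bbbk$ is algebraically closed of characteristic zero. The toric formula and its proof are valid in any characteristic. Varieties are integral but need not be normal, and $X$ is a projective variety of dimension $n\geq 1$. For singularities of pairs we follow \cite{KM}.

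\section{Graded linear series}

We fix the notation, following \cite{LM, AZ, F}. Let $U\neq 0$ be a finite dimensional space of sections of a line bundle on $X$, and let $E$ be a prime divisor over $X$. Put
\[
\sF_E^\lambda U:=\{f\in U\mid \ord_E f\geq\lambda\},\qquad
s(U;E):=\frac{1}{\dim U}\sum_{\lambda\in\Z_{>0}}\dim\sF_E^\lambda U.
\]
The mean of $\ord_E$ over a basis of $U$ is at most $s(U;E)$. Equality holds if each $\sF^\lambda_EU$ is spanned by a part of the basis.

\begin{definition}\label{series_def}
A \emph{graded linear series} $V$ associated to $\Q$-Cartier $\Q$-divisors $L_1,\dots,L_r$ consists of subspaces $V_{\vec a}\subset H^0(X,\vec a\cdot\vec L)$ for $\vec a\in(m\Z_{\geq0})^r$, with $V_{\vec 0}=\Bbbk$ and $V_{\vec a}V_{\vec b}\subset V_{\vec a+\vec b}$. We may always replace $m$ by a multiple, and limits over degrees are taken along sufficiently divisible integers.

The support $\Supp V$ is the closed convex cone spanned by the $\vec a$ with $V_{\vec a}\neq0$. It is \emph{bounded} if its section by $a_1=1$ is bounded. The series \emph{contains an ample series} if these $\vec a$ generate $(m\Z)^r$ and, for some $\vec a$ in $\interior(\Supp V)$, we have $\vec a\cdot\vec L\sim A+D$ with $A$ ample, $D$ effective and $V_{l\vec a}\supset lD+H^0(X,lA)$ for all $l$. Under these two conditions, put $h^0(V_l):=\sum_{\vec a}\dim V_{l,\vec a}$ and
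\[
S_l(V;E):=\frac1l\sum_{\vec a}\frac{\dim V_{l,\vec a}}{h^0(V_l)}\,s(V_{l,\vec a};E),\qquad S(V;E):=\lim_{l}S_l(V;E).
\]
Let $T(V;E)$ be the supremum of $\ord_E(f)/l$ over all nonzero $f\in V_{l,\vec a}$ with $l>0$.
\end{definition}

\begin{definition}\label{flag_def}
A \emph{flag} $X=Y_0\tr Y_1\tr\cdots\tr Y_j$ over $X$ consists, for $1\leq k\leq j$, of a birational morphism $\pi_{k-1}\colon\tilde Y_{k-1}\to Y_{k-1}$ from a normal projective variety and a prime $\Q$-Cartier divisor $Y_k\subset\tilde Y_{k-1}$. It is \emph{primitive} if each $-Y_k$ is $\pi_{k-1}$-ample, and \emph{complete} if $j=n$.

The \emph{refinement} by $Y_k$ of a series $V$ on $Y_{k-1}$ is the following series on $Y_k$. Its piece of degree $(\vec a,b)$ is obtained by pulling $\sF^b_{Y_k}V_{\vec a}$ back to $\tilde Y_{k-1}$, dividing by the equation of $bY_k$, and restricting to $Y_k$. For a big $\Q$-Cartier $\Q$-divisor $L$ on $X$, we set $S(L;Y_1\tr\cdots\tr Y_k):=S(V;Y_k)$, where $V$ is the successive refinement of $\{H^0(X,aL)\}_a$ by $Y_1,\dots,Y_{k-1}$.
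\end{definition}

\section{Okounkov bodies}

Fix a complete flag over $X$, not necessarily primitive, and put $\tilde Y_n:=Y_n$. We write $|_{\tilde Y_k}$ for the pullback along $\tilde Y_k\to Y_k\subset\tilde Y_{k-1}$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. This section adapts constructions of \cite{LM, Bou} to such flags.

\begin{definition}\label{nu_def}
For an $\R$-Cartier $\R$-divisor $D$ on $\tilde Y_{k-1}$, define $\nu(D)\in\R e_k+\dots+\R e_n$ recursively by
\[
\nu(D):=a\,e_k+\nu\big((D-aY_k)|_{\tilde Y_k}\big),\qquad a:=\ord_{Y_k}D,
\]
with $\nu=0$ on the point $\tilde Y_n$. For a nonzero rational function or section $f$ on $Y_{k-1}$, put $\nu(f):=\nu(\DIV\pi_{k-1}^*f)$. The coordinates of $\nu$ are denoted by $\nu_i$.
\end{definition}

The map $\nu$ is linear, and it vanishes on divisors which miss the image of $Y_n$. For effective $D$, the size of $\nu(D)$ is at most a constant times the norm of the numerical class $[D]$. Indeed, $a$ is bounded in this way by intersecting with a power of an ample divisor, and induction applies to the second term.

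On $\Bbbk(X)$, the map $\nu$ is a valuation for the lexicographic order, namely the composite of $\ord_{Y_1},\dots,\ord_{Y_n}$. Its residue field is $\Bbbk$, so it takes exactly $\dim U$ values on a finite dimensional space $U$ of sections. On functions with $\nu_1=\dots=\nu_{k-1}=0$, the coordinate $\nu_k$ takes exactly the integer values. Hence the value group $\Lambda\subset\Q^n$ has a unitriangular basis, and its covolume is $1$.

We use the standard equidistribution theorem for semigroups.

\begin{thm}[{see \cite[Theorem 1.6]{KK} and \cite[\S 1]{Bou}}]\label{KK_thm}
Let $\Gamma\subset\Z_{>0}\times\Q^n$ be a semigroup which generates a lattice $G$ of rank $n+1$. Assume that the closure $\Delta$ of $\{p/a\mid(a,p)\in\Gamma\}$ is bounded. Then $\Delta$ is a convex body. As $a\to\infty$, the counting measure of $\{p/a\mid (a,p)\in\Gamma\}$ at level $a$, divided by $a^n$, converges weakly to the Lebesgue measure on $\Delta$ divided by the covolume of $G\cap(\{0\}\times\R^n)$.
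\end{thm}

For a big $\Q$-Cartier $\Q$-divisor $L$ on $X$, let $\Delta_0(L)$ be the body attached to
\[
\Gamma:=\{(a,\nu(f))\mid a\in m\Z_{>0},\ 0\neq f\in H^0(X,aL)\}.
\]

\begin{lemma}\label{bary_lemma}
The body $\Delta_0(L)$ has volume $\vol(L)/n!$. The $k$-th coordinate of its barycenter is $S(L;Y_1\tr\cdots\tr Y_k)$.
\end{lemma}

\begin{proof}
Since $L$ is big, every rational function is a quotient of two sections of some $aL$. So $G\cap(\{0\}\times\R^n)=\Lambda$, and Theorem \ref{KK_thm} gives the volume.

Consider the piece of degree $(a,b_1,\dots,b_{k-1})$ of the refinement by $Y_1,\dots,Y_{k-1}$. By Definitions \ref{flag_def} and \ref{nu_def}, the values of $\nu$ on it are the $(p_k,\dots,p_n)$ with $(a,b_1,\dots,b_{k-1},p_k,\dots,p_n)\in\Gamma$. The values on its subspace $\sF^\lambda_{Y_k}$ are those with $p_k\geq\lambda$. Thus $S_a$ of the refinement along $Y_k$ is the mean of $p_k/a$ over level $a$ of the semigroup
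\[
\Gamma':=\{(a,p)\in\Gamma\mid p_1,\dots,p_{k-1}\in m\Z\}.
\]
Every element of $\Gamma$ has a multiple in $\Gamma'$, so the two semigroups have the same body. Apply Theorem \ref{KK_thm} to $\Gamma'$.
\end{proof}

\begin{definition}
For $\xi\in N^1(\tilde Y_k)_\R$, let $\Delta(\xi)$ be the set of limits $\lim\nu(D_i)$, where the $D_i$ are effective $\R$-Cartier $\R$-divisors on $\tilde Y_k$ with $[D_i]\to\xi$.
\end{definition}

These sets are the fibers of a closed convex cone, and $0\in\Delta(\eta)$ for nef $\eta$. Hence
\begin{equation}\label{nef_eq}
\Delta(\xi)\subset\Delta(\xi+\eta)\quad\text{for $\eta$ nef.}
\end{equation}
In dimension zero, all volumes are understood to be $1$.

\begin{lemma}\label{num_lemma}
The set $\Delta(\xi)\subset\R^{n-k}$ is compact, of volume $\vol(\xi)/(n-k)!$. For a big $\Q$-Cartier $\Q$-divisor $L$ on $Y_k$, we have $\Delta(\pi_k^*L)=\Delta_0(L)$.
\end{lemma}

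\begin{proof}
We may assume that $\xi$ is pseudo-effective, since otherwise $\Delta(\xi)$ is empty. Let $L'$ be a $\Q$-Cartier $\Q$-divisor on $\tilde Y_k$ with $L'-\xi$ ample. Take $D_i$ as in the definition; we may choose them with rational coefficients. For large $i$, the divisor $L'-D_i$ is ample, so it is $\Q$-linearly equivalent to an effective divisor with $\nu=0$. Hence $\Delta(\xi)\subset\Delta_0(L')$.

If $L''$ is big and rational and $\xi-L''$ is ample, then $\Delta_0(L'')\subset\Delta(\xi)$ by \eqref{nef_eq}. The volume of divisors is continuous and birationally invariant \cite[\S 2.2.C]{Laz}. So Lemma \ref{bary_lemma} gives the first assertion. Finally, $\Delta_0(L)\subset\Delta(\pi_k^*L)$ is an inclusion of convex bodies of the same positive volume, hence an equality.
\end{proof}

\section{Toric plt flags}

Let $X$ be a $\Q$-factorial projective toric variety with lattice $N^0$, and let $Y_\bullet$ be a torus invariant primitive flag. By extending it, we may assume that it is complete. The morphism $\pi_{j-1}$ is the star subdivision at a primitive vector $w_j\in N^{j-1}$, and $Y_j$ has lattice $N^j:=N^{j-1}/\Z w_j$.

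We use the data of \cite[Definition 5.2]{F}. The images of $Y_n$ in $Y_{j-1}$ and in $\tilde Y_{j-1}$ are the fixed points of simplicial cones
\[
\Cone(w_{j,j},w_{j,j+1},\dots,w_{j,n})\quad\text{and}\quad\Cone(w_j,w_{j,j+1},\dots,w_{j,n}).
\]
The primitive generators are numbered so that, for $k>j$, the image of $w_{j,k}$ in $N^j$ is $m_{j+1,k}w_{j+1,k}$ with $m_{j+1,k}\in\Z_{>0}$. Put $m_{1,k}:=1$, and write
\[
w_j=\sum_{k\geq j}c_{j,k}w_{j,k},\qquad c'_{j,k}:=\frac{c_{j,k}}{m_{1,k}\cdots m_{j,k}}.
\]
Note that $c_{j,j}>0$. Let $D_{j,k}\subset Y_{j-1}$ be the prime divisor of $w_{j,k}$.

\begin{thm}[{\cite[Theorem 5.12]{F}}]\label{toric_thm}
For every big $\Q$-divisor $L$ on $X$ and every $j$,
\[
S(L;Y_1\tr\cdots\tr Y_j)=\sum_{k=j}^nc'_{j,k}\,S(L;D_{1,k}).
\]
\end{thm}

\begin{proof}
The divisor $\pi_{j-1}^*D_{j,k}$ has coefficient $c_{j,k}$ along $Y_j$. Near the fixed point, the rest of it is zero if $k=j$. If $k>j$, the rest is the prime divisor of $w_{j,k}$, which restricts to $D_{j+1,k}/m_{j+1,k}$ on $Y_j$. Therefore $\nu_j(D_{1,k})$ equals $c'_{j,k}$ for $j\leq k$ and $0$ for $j>k$. By linearity, a monomial section $\chi$ of $aL$ satisfies
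\[
\nu_j(\chi)=\sum_{k\geq j}c'_{j,k}\ord_{D_{1,k}}\chi .
\]
The matrix $(c'_{j,k})$ is invertible, so distinct monomials have distinct values. These are therefore all the values of $\nu$ on $H^0(X,aL)$. Average over $\chi$, divide by $a$, and let $a\to\infty$. The left side tends to $S(L;Y_1\tr\cdots\tr Y_j)$ by Theorem \ref{KK_thm} and Lemma \ref{bary_lemma}. The right side has the asserted limit, because each $\sF^\lambda_{D_{1,k}}H^0(X,aL)$ is spanned by monomials.
\end{proof}

\section{Adequate dominants}

Let $Z$ be a normal $\Q$-factorial projective variety. For a big class $\xi$ and a prime divisor $G$ on $Z$, set as in \cite[III, \S 1]{N}
\begin{align*}
\sigma_G(\xi)&:=\inf\{\ord_GD\mid D\geq0,\ [D]=\xi\},\\
\tau_G(\xi)&:=\max\{t\mid \xi-tG\text{ is pseudo-effective}\}.
\end{align*}
The \emph{Nakayama--Zariski decomposition} $\xi=P+N$ consists of the divisor $N:=\sum_G\sigma_G(\xi)G$ and the class $P:=\xi-[N]$.

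The functions $\sigma_G$ and $-\tau_G$ are convex on the open big cone, hence continuous there. On a simplex of big classes, convexity confines $\Supp N$ to the union of its supports at the vertices. Thus $N$ moves locally in a finite dimensional space of divisors, and $N$ and $P$ depend continuously on $\xi$.

\begin{proposition}\label{slice_prop}
Fix a complete flag over $X$ and an index $k$ such that $\tilde Y_{k-1}$ is $\Q$-factorial. Let $M$ be a big class on $\tilde Y_{k-1}$, and put $u:=\sigma_{Y_k}(M)$ and $t:=\tau_{Y_k}(M)$. Then $u<t$, and the coordinate $p_k$ maps $\Delta(M)$ onto $[u,t]$.

For $x\in(u,t)$, let $M-xY_k=P+N$ be the Nakayama--Zariski decomposition. Then $Y_k\not\subset\Supp N$, the class $P|_{\tilde Y_k}$ is big, and
\[
\Delta(M)\cap\{p_k=x\}\ \subset\ xe_k+\nu(N)+\Delta(P|_{\tilde Y_k}).
\]
Equality holds if $P$ is nef.
\end{proposition}

\begin{proof}
The image of $p_k$ lies in $[u,t]$ by the continuity of $\sigma_{Y_k}$ and $\tau_{Y_k}$. Both endpoints are approached by effective divisors of class $M$, so the image is $[u,t]$. By Lemma \ref{num_lemma}, $\Delta(M)$ has nonempty interior. Hence $u<t$, and the slice at $x$ has positive volume.

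Let $p=\lim\nu(D_i)$ be a point of the slice, with $D_i\geq0$ and $[D_i]\to M$. The effective divisors $D'_i:=D_i-(\ord_{Y_k}D_i)Y_k$ have classes tending to the big class $M-xY_k$. By the continuity of $\sigma_G$ for the finitely many components $G$ of $N$, we have
\[
D'_i\geq(1-\varepsilon_i)N\quad\text{with }\varepsilon_i\to0.
\]
In particular $Y_k\not\subset\Supp N$. The divisors $(D'_i-(1-\varepsilon_i)N)|_{\tilde Y_k}$ are effective, their classes tend to $P|_{\tilde Y_k}$, and their values tend to $p-xe_k-\nu(N)$. This proves the inclusion. It follows that $\Delta(P|_{\tilde Y_k})$ has positive volume, so $P|_{\tilde Y_k}$ is big.

Now let $P$ be nef and $q\in\Delta(P|_{\tilde Y_k})$. Take a $\Q$-divisor $H$ on $\tilde Y_{k-1}$ with $H-P$ ample. Then $H$ is ample, and $q\in\Delta_0(H|_{Y_k})$ by \eqref{nef_eq} and Lemma \ref{num_lemma}. By Serre vanishing, all sections of high multiples of $H|_{Y_k}$ extend to $\tilde Y_{k-1}$. Hence $q\in\Delta(H)$. Letting $[H]\to P$ gives $q\in\Delta(P)$. Adding the effective divisor $xY_k+N$ gives $xe_k+\nu(N)+q\in\Delta(M)$.
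\end{proof}

From now on, fix a primitive flag $X=Y_0\tr\cdots\tr Y_j$ and a big $\Q$-Cartier $\Q$-divisor $L$ on $X$.

\begin{definition}[{\cite[Definitions 7.1 and 7.2]{F}}]\label{dominant_def}
A \emph{$\Q$-factorial dominant} of $Y_\bullet$ consists of birational morphisms $\gamma_k\colon\bar Y_k\to\tilde Y_k$ for $0\leq k<j$, where each $\bar Y_k$ is normal, $\Q$-factorial and projective. Writing $\hat Y_{k+1}\subset\bar Y_k$ for the strict transform of $Y_{k+1}$, one requires that $\bar Y_k\to Y_k$ factor through $\hat Y_k$ for $1\leq k<j$.

Thus $X\tr\hat Y_1\tr\cdots\tr\hat Y_j$ is itself a flag, with models $\bar Y_k$. We complete the two flags by a common tail. Let $\bar Y_j=\tilde Y_j$ be a resolution of $\hat Y_j$, choose a complete flag of smooth subvarieties on it, and put $\gamma_k:=\mathrm{id}$ for $k\geq j$. Objects attached to the second flag are written $\hat\nu$, $\hat\Delta_0$ and $\hat\Delta$.

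Let $\mathbf d$ be the $n\times n$ matrix whose $l$-th column is $\hat\nu(\gamma_{l-1}^*Y_l)$. It is lower unitriangular. For $l<k\leq j$, let $d_{l,k}$ and $g_{l,k}$ be the entries in row $k$ and column $l$ of $\mathbf d$ and $\mathbf d^{-1}$, respectively.
\end{definition}

\begin{definition}[{\cite[Definition 8.1]{F}}]\label{PN_def}
Let $\D_0$ be a point and let $M_0$ be the class of $L$ on $\bar Y_0$. Suppose that a big class $M_{k-1}$ on $\bar Y_{k-1}$ is given for each $(x_1,\dots,x_{k-1})\in\D_{k-1}$. Let $\D_k$ be the set of $(x_1,\dots,x_k)$ with
\[
(x_1,\dots,x_{k-1})\in\D_{k-1},\qquad \sigma_{\hat Y_k}(M_{k-1})<x_k<\tau_{\hat Y_k}(M_{k-1}).
\]
At a point of $\D_k$, take the Nakayama--Zariski decomposition and restrict:
\[
M_{k-1}-x_k\hat Y_k=P_{k-1}+N_{k-1},\qquad M_k:=P_{k-1}|_{\bar Y_k}.
\]
The class $M_k$ is big by Proposition \ref{slice_prop}, so the construction continues up to $k=j$. Finally, put $v_k(x_1,\dots,x_{k-1}):=\sum_{l<k}\hat\nu_k(N_{l-1})$.
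\end{definition}

\begin{remark}
The recursions which define $d_{l,k}$ and $u_{l,k}$ in \cite{F} are both the recursion of Definition \ref{nu_def}, and $u_{l,k}=\hat\nu_k(N_{l-1})$. So the quantities above are those of \cite{F}. A dominant is called \emph{adequate} for $L$ in \cite[Definition 8.5]{F} if, at each rational point of each $\D_k$, the decomposition above is rational, has nef positive part, and preserves the sections of divisible multiples. The next theorem therefore applies to every adequate dominant.
\end{remark}

\begin{thm}[{cf.\ \cite[Theorem 8.8]{F}}]\label{adequate_thm}
Assume that $P_{k-1}$ is nef at every point of $\D_k\cap\Q^k$, for all $1\leq k\leq j$. Then, for $1\leq k\leq j$,
\begin{multline*}
S(L;Y_1\tr\cdots\tr Y_k)\\
=\frac{n!}{(n-j)!\vol(L)}\int_{\D_j}\Big(x_k+v_k+\sum_{l<k}g_{l,k}(x_l+v_l)\Big)\big(P_{j-1}^{\,n-j}\cdot\hat Y_j\big)\,d\vec x .
\end{multline*}
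\end{thm}

\begin{proof}
\noindent\underline{\textbf{Step 1}}\\
We compare the two flags. For an $\R$-Cartier $\R$-divisor $D$ on $\tilde Y_{l-1}$, we claim that
\[
\hat\nu(\gamma_{l-1}^*D)=\mathbf d\,\nu(D).
\]
Both sides are linear in $D$, and they agree for $D=Y_l$. If $\ord_{Y_l}D=0$, then the two sides equal $\hat\nu(\gamma_l^*(D|_{\tilde Y_l}))$ and $\mathbf d\,\nu(D|_{\tilde Y_l})$. The claim follows by descending induction on $l$.

Hence $\hat\Delta_0(L)=\mathbf d\,\Delta_0(L)$. Let $\hat b$ be the barycenter of $\hat\Delta_0(L)=\hat\Delta(M_0)$. By Lemma \ref{bary_lemma},
\begin{equation}\label{compare_eq}
S(L;Y_1\tr\cdots\tr Y_k)=\hat b_k+\sum_{l<k}g_{l,k}\hat b_l .
\end{equation}

\noindent\underline{\textbf{Step 2}}\\
Every operation in Definition \ref{PN_def} is continuous. By induction on $k$, the set $\D_k$ is open, and $P_{k-1}$, $N_{k-1}$ and $M_k$ are continuous on it. Since the nef cone is closed, $P_{k-1}$ is nef on all of $\D_k$. For any continuous function $h$ on $\R^n$, Proposition \ref{slice_prop} and Fubini's theorem now give
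\[
\int_{\hat\Delta(M_{k-1})}h(p)\,dp=\int_{\sigma_{\hat Y_k}(M_{k-1})}^{\tau_{\hat Y_k}(M_{k-1})}\int_{\hat\Delta(M_k)}h\big(x_ke_k+\hat\nu(N_{k-1})+q\big)\,dq\,dx_k .
\]
Apply this for $k=1,\dots,j$ in turn. The accumulated translation $\sum_{l\leq j}(x_le_l+\hat\nu(N_{l-1}))$ has $k$-th coordinate $x_k+v_k$ for $k\leq j$, because $\hat\nu_k(N_{l-1})=0$ for $l\geq k$. The first $j$ coordinates vanish on $\hat\Delta(M_j)$. As $M_j$ is nef, this body has volume $(P_{j-1}^{\,n-j}\cdot\hat Y_j)/(n-j)!$ by Lemma \ref{num_lemma}. Therefore
\[
\frac{\vol(L)}{n!}\,\hat b_k=\int_{\hat\Delta(M_0)}p_k\,dp=\frac1{(n-j)!}\int_{\D_j}(x_k+v_k)\big(P_{j-1}^{\,n-j}\cdot\hat Y_j\big)\,d\vec x .
\]
Substituting into \eqref{compare_eq} proves the theorem.
\end{proof}

\section{Stability thresholds}

Let $(X,B)$ be a projective klt pair with log discrepancy function $A_{X,B}$.

\begin{definition}[{\cite[Definition 10.1]{F}}]
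Let $V^1,\dots,V^k$ be graded linear series which have bounded support and contain ample series, and let $c_1,\dots,c_k\in\R_{>0}$. The \emph{coupled stability threshold} is
\[
\delta\big(X,B;\{c_iV^i\}\big):=\inf_E\frac{A_{X,B}(E)}{\sum_ic_iS(V^i;E)},
\]
where $E$ runs over the prime divisors over $X$. Replacing $S$ by $S_l$ defines $\delta_l$, and replacing $S$ by $T$ defines $\alpha$. A big $\Q$-Cartier $\Q$-divisor stands for its complete series.
\end{definition}

We recall two standard facts about a single series $V$.
\begin{itemize}
\item There is a constant $C$ with $0<S(V;E)\leq T(V;E)\leq C\,A_{X,B}(E)$ for all $E$; see \cite[\S 3]{BJ}, \cite[\S 2.6]{AZ} and \cite[Theorem 9.14]{BHJ}. Hence $\alpha$ and $\delta$ lie in $\R_{>0}$.
\item Given $\varepsilon>0$, for all large $l$ the bound $S_l(V;E)\leq(1+\varepsilon)S(V;E)$ holds for every $E$; see \cite[Corollary 2.10]{BJ}, \cite[\S 2.6]{AZ} and \cite[\S 11]{F23}. Together with $S_l\to S$, this gives $\delta=\lim_l\delta_l$.
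\end{itemize}

Now let $V^1,\dots,V^k$ contain ample series, with supports not necessarily bounded. Put $\sC:=\prod_i\interior(\Supp V^i)$. For a rational point $a=(a^1,\dots,a^k)$ of $\sC$, each singly graded series $V^i_{\bullet a^i}:=\{V^i_{la^i}\}_l$ contains an ample series \cite[Lemma 4.18]{LM}. Let $\alpha(a)$ and $\delta(a)$ be the thresholds of $\{V^i_{\bullet a^i}\}_{i=1}^k$.

\begin{thm}[{cf.\ \cite[Theorem 10.9 and Corollary 10.11]{F}}]\label{cont_thm}
The functions $\alpha$ and $\delta$ extend uniquely to continuous functions $\sC\to\R_{>0}$, and these are locally Lipschitz. The same holds for $\sC=\BIG(X)^k$ and the thresholds of $k$-tuples of big divisors.
\end{thm}

\begin{proof}
Fix $i$ and $E$, and write $T(a)$ and $S(a)$ for the invariants of $V^i_{\bullet a^i}$ along $E$. Then $S(a)=I(a)/J(a)$, where
\[
I(a):=\lim_l\frac1{l^{n+1}}\sum_{\mu\geq1}\dim\sF_E^\mu V^i_{la^i},\qquad J(a):=\lim_l\frac{\dim V^i_{la^i}}{l^n}>0.
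\]
The functions $T$, $I$ and $J$ are homogeneous of degrees $1$, $n+1$ and $n$. If $b-a\in\sC$, then $V^i_{l(b^i-a^i)}$ has a nonzero element for divisible $l$. Multiplication by it embeds $\sF^\mu_EV^i_{la^i}$ in $\sF^\mu_EV^i_{lb^i}$ for every $\mu$. So none of $T$, $I$, $J$ decreases from $a$ to $b$. Consequently, if $\lambda\in\Q_{>1}$ and both $\lambda a-b$ and $\lambda b-a$ lie in $\sC$, then
\begin{equation}\label{scale_eq}
T(b)\leq\lambda T(a),\qquad S(b)\leq\frac{\lambda^{n+1}I(a)}{\lambda^{-n}J(a)}=\lambda^{2n+1}S(a).
\end{equation}

Let $K\subset\sC$ be compact, and choose $\rho>0$ such that the $\rho$-neighborhood of $K$ lies in $\sC$. For rational $a,b\in K$, any rational $\lambda>1+\|a-b\|/\rho$ is allowed in \eqref{scale_eq}, since
\[
\lambda a-b=(\lambda-1)\Big(a+\frac{a-b}{\lambda-1}\Big)
\]
and symmetrically. The constants in \eqref{scale_eq} do not depend on $i$ or $E$. Thus
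\[
|\log\delta(a)-\log\delta(b)|\leq\frac{2n+1}{\rho}\,\|a-b\|,
\]
and the same bound holds for $\alpha$. This proves the first assertion.

For the second, run the same argument with tuples $a,b$ of big $\Q$-Cartier $\Q$-divisors and the spaces $H^0(X,la^i)$. Membership in $\sC$ and the norm then refer to numerical classes. The last inequality shows in particular that the thresholds depend only on these classes.
\end{proof}

\section{Zhuang's product formula}

Let $(X_1,B_1)$ and $(X_2,B_2)$ be projective klt pairs of positive dimension, and let $(X,B)$ be their product. For graded linear series $U$ on $X_1$ and $V$ on $X_2$, the tensor product is defined by $(U\otimes V)_{l,\vec a,\vec b}:=U_{l,\vec a}\otimes V_{l,\vec b}$.

\begin{thm}[{\cite[Theorem 11.1]{F}}]\label{product_thm}
For $1\leq i\leq k$, let $U^i$ and $V^i$ be graded linear series on $X_1$ and $X_2$ which have bounded support and contain ample series, and let $c_i\in\R_{>0}$. Then
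\[
\delta\big(X,B;\{c_i\,U^i\otimes V^i\}\big)=\min\Big\{\delta\big(X_1,B_1;\{c_iU^i\}\big),\ \delta\big(X_2,B_2;\{c_iV^i\}\big)\Big\}.
\]
The same equality holds for $\delta_l$ whenever it is defined.
\end{thm}

Let $E$ be a prime divisor over $X$. The restriction of $\ord_E$ to $\Bbbk(X_2)$ is trivial or divisorial \cite[Lemma 4.1]{BHJ}. Write it as $\beta\ord_F$, where $\beta\in\Z_{\geq0}$ and $F$ is a prime divisor on a resolution $Z$ of $X_2$. If $\beta=0$, any $F$ will do. The center of $E$ on $X_1\times Z$ maps onto $F$ or onto $Z$, so it meets $X_1\times\{y\}$ for every $y\in F$. Put $R:=\sO_{Z,F}$.

\begin{lemma}\label{rank_lemma}
Let $U$ and $V$ be nonzero finite dimensional spaces of sections of line bundles on $X_1$ and $X_2$, and put $N:=\dim U$. Then $U\otimes R$ has an $R$-basis $g_1,\dots,g_N$ with
\[
s(U\otimes V;E)\leq\frac1N\sum_{h=1}^N\ord_Eg_h+\beta\,s(V;F).
\]
\end{lemma}

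\begin{proof}
Let $z$ be a uniformizer of $R$ and let $\kappa$ be its residue field. Trivialize the line bundle of $V$ at the generic point of $F$, so that $V\subset R$. Let $V_\mu\subset\kappa$ be the image of $z^{-\mu}\sF_F^\mu V$; it is isomorphic to $\sF^\mu_FV/\sF_F^{\mu+1}V$. For $\lambda\in\Z$, let $H^\lambda\subset U\otimes\kappa$ be the image of the $R$-module $\{g\in U\otimes R\mid\ord_Eg\geq\lambda\}$. It is a $\kappa$-subspace, and it is the whole space for $\lambda\leq0$.

Suppose that $f\in U\otimes\sF^\mu_FV$ and $\ord_Ef\geq\lambda$. The residue of $z^{-\mu}f$ lies in $H^{\lambda-\beta\mu}\cap(U\otimes V_\mu)$, and it vanishes exactly when $f\in U\otimes\sF_F^{\mu+1}V$. To bound this intersection, identify $U$ with $\Bbbk^N$. A $\kappa$-subspace $H\subset\kappa^N$ of dimension $d$ is embedded in $\kappa^d$ by some $d$ of the coordinates. These coordinates embed $H\cap V_\mu^N$ in $V_\mu^d$. Hence
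\begin{equation}\label{rank_eq}
\dim_\Bbbk\sF_E^\lambda(U\otimes V)\leq\sum_{\mu\geq0}\dim_\kappa H^{\lambda-\beta\mu}\cdot\dim_\Bbbk V_\mu .
\end{equation}

Take $t\in\Z_{>0}$ with $\sF_E^{t+1}(U\otimes V)=0$, and choose a basis of $U\otimes\kappa$ adapted to $H^0\supset\dots\supset H^t$. Lift each member to an element $g_h$ with $\ord_Eg_h\geq\lambda$, where $\lambda\leq t$ is the largest index such that $H^\lambda$ contains that member. The lifts form an $R$-basis, and
\[
\sum_{\lambda=1}^t\dim_\kappa H^{\lambda-\beta\mu}\leq N\beta\mu+\sum_{\lambda=1}^t\dim_\kappa H^\lambda\leq N\beta\mu+\sum_h\ord_Eg_h .
\]
Sum \eqref{rank_eq} over $1\leq\lambda\leq t$ and divide by $N\dim V$. Since $\sum_\mu\mu\dim V_\mu=s(V;F)\dim V$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product_thm}]
It suffices to treat $\delta_l$ for a fixed $l$. Let $\iota=(i,\vec a,\vec b)$ run over the finitely many triples for which $U_\iota:=U^i_{l,\vec a}$ and $V_\iota:=V^i_{l,\vec b}$ are nonzero. Put
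\[
w_\iota:=\frac{c_i}{l}\cdot\frac{\dim U_\iota}{h^0(U^i_l)}\cdot\frac{\dim V_\iota}{h^0(V^i_l)} .
\]
By Definition \ref{series_def}, the denominators in the definitions of $\delta_l$ on $X_1$, $X_2$ and $X$ are
\[
s_1:=\sum_\iota w_\iota\,s(U_\iota;\cdot),\qquad s_2:=\sum_\iota w_\iota\,s(V_\iota;\cdot),\qquad s_{12}:=\sum_\iota w_\iota\,s(U_\iota\otimes V_\iota;\cdot).
\]
For a prime divisor $G$ over $X_2$, the divisor $X_1\times G$ has the same log discrepancy as $G$, and $s_{12}(X_1\times G)=s_2(G)$. The same holds for the other factor. This gives the inequality $\leq$.

Conversely, let $c>0$ be smaller than $\delta_l$ on both factors, and let $E$ be a prime divisor over $X$. Take $\beta$, $F$ and $Z$ as above, and bases $(g_{\iota,h})_h$ of the $U_\iota\otimes R$ as in Lemma \ref{rank_lemma}. Shrink $Z$ around a general point $y\in F$ so that:
\begin{itemize}
\item each $(g_{\iota,h})_h$ is a frame of $U_\iota\otimes\sO_Z$;
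\item $F$ is smooth, and $K_{X_2}+B_2$ pulls back to $K_Z+(1-A_{X_2,B_2}(F))F$.
\end{itemize}
On $X_1\times Z$, consider
\[
D:=c\sum_\iota\frac{w_\iota}{\dim U_\iota}\sum_h\DIV(g_{\iota,h}).
\]
On the fiber $X_1\times\{y\}$, each frame restricts to a basis of $U_\iota$. So the restriction $D_y$ of $D$ satisfies $\ord_GD_y\leq c\,s_1(G)<A_{X_1,B_1}(G)$ for every $G$ over $X_1$. That is, $(X_1,B_1+D_y)$ is klt.

We use inversion of adjunction \cite[Theorem 5.50]{KM}: if $W'$ is a normal Cartier divisor on a normal variety $W$, if $\Theta\geq 0$ does not contain $W'$, if $K_W+\Theta$ is $\Q$-Cartier, and if $(W',\Theta|_{W'})$ is klt, then $(W,W'+\Theta)$ is plt near $W'$. The real coefficients of $D$ cause no difficulty, as they can be increased slightly to rational ones. Apply this along a local chain of smooth subvarieties $\{y\}\subset\dots\subset F\subset Z$, each a divisor in the next. We find that
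\[
\big(X_1\times Z,\ B_1\times Z+X_1\times F+D\big)
\]
is plt near $X_1\times\{y\}$.

The center of $E$ meets this fiber, so the log discrepancy of $E$ for this pair is nonnegative. It equals $A_{X,B}(E)-\beta A_{X_2,B_2}(F)-\ord_ED$. Therefore
\[
A_{X,B}(E)\geq\ord_ED+\beta A_{X_2,B_2}(F)\geq\ord_ED+c\beta\,s_2(F)\geq c\,s_{12}(E),
\]
where the last step is Lemma \ref{rank_lemma}. This gives the inequality $\geq$.
\end{proof}

\end{document}
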